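\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Om}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
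\newcommand{\gN}{\mathfrak N}
\newcommand{\ff}{\mathbf f}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Sturm bounds with optimal exponent\\ for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hilbert modular form of weight $(k_1,\dots,k_n)$ and level $\gn$, over a totally real field of discriminant $D$, is determined modulo any prime by its Fourier coefficients of norm $\ll_{n,\varepsilon}(k_1\cdots k_n\Nm(\gn)D^{3/2})^{1+\varepsilon}$. Up to the $\varepsilon$, this is the size forced by the dimension formula. In parallel weight it follows that the Hecke operators in the same range span the integral Hecke algebra. The main tool is a version of Kouchnirenko's theorem in which generic coefficients are replaced by translations by torsion points of small order.
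\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary: 11F41; Secondary: 11F30, 11F33, 14M25

\noindent Keywords and Phrases: Hilbert modular form, Sturm bound, Hecke algebra, Newton polyhedron

\section{Introduction}

A theorem of Sturm \cite{St} says that an elliptic modular form of weight $k$ on $\Gamma_0(N)$ vanishes modulo a prime once its coefficients of index at most $\frac{k}{12}[\SL_2(\Z):\Gamma_0(N)]$ do. The bound is independent of the prime, and it has the same size as the dimension of the space of forms. It is the standard tool for proving congruences and for finding generators of Hecke algebras. The corresponding problem over a totally real field is to find how many coefficients determine a Hilbert modular form, and in particular whether about as many as the dimension are enough.

Over $\CC$, Baba, Chakraborty and Petridis \cite{BCP} estimated this number by a spectral method. Modulo primes, a bound for all totally real fields was proved by Takai \cite{Ta}, and explicit bounds for real quadratic fields and unramified primes by Burgos Gil and Pacetti \cite{BP}. Both papers use a nef or ample class on a toroidal compactification to bound the order of vanishing along the boundary. This order is allowed to grow linearly with the index of the level, so in degree $n$ the number of coefficients to be checked grows like the $n$-th power of the index, while the dimension grows like its first power. There is a further loss when the weight is far from parallel, and the dependence on the field goes through the resolution of the cusps.

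In this paper we obtain the optimal exponent, simultaneously in the weight, the level and the discriminant, and for every prime. As far as we know, this was not available modulo primes even for a single real quadratic field. We begin with the notation.

Let $F$ be a totally real field of degree $n\ge2$, with ring of integers $\Om$, different $\gd$, discriminant $D$, class number $h$ and regulator $R$. Let $\rho_F=2^{n-1}hR/\sqrt D$ be the residue of $\zeta_F$ at $1$. Given $k=(k_1,\dots,k_n)\in\Z_{>0}^n$, a non-zero ideal $\gn\subset\Om$ and a Hecke character $\chi$ of finite order, let $M_k(\gn,\chi)$ and $S_k(\gn,\chi)$ be the spaces of Hilbert modular forms and cusp forms of \cite[\S2]{Sh}. We measure their size by
\[
W=k_1\cdots k_n\,\Nm(\gn)\,D^{3/2}.
\]

Fix a place $\lambda$ of $\overline\Q\subset\CC$ above a prime $p$. An element $\ff$ of $M_k(\gn,\chi)$ is a tuple of classical forms
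\[
f_\gc(z)=\sum_{\xi\in\gc_+\cup\{0\}}a(\gc,\xi)\,q^\xi,\qquad q^\xi=e^{2\pi i\Tr(\xi z)}.
\]
Here $\gc$ runs over representatives of the narrow ideal classes, which we take prime to $p$, and $\gc_+$ is the set of totally positive elements of $\gc$. A form is \emph{$\lambda$-integral} if its coefficients lie in a number field and are integral at $\lambda$. The main result is the following.

\begin{thm}\label{main}
For every $n\ge2$ and $\varepsilon>0$ there is an effectively computable constant $C(n,\varepsilon)$ with the following property. Put
\[
X_0=C(n,\varepsilon)\,\rho_F^{-1}\,W^{1+\varepsilon}.
\]
Let $\ff\in M_k(\gn,\chi)$ be $\lambda$-integral, and suppose that $a(\gc,\xi)\equiv0\pmod\lambda$ for all $\gc$ and all $\xi\in\gc_+\cup\{0\}$ with $\Nm(\xi)\le X_0\Nm(\gc)$. Then every coefficient of $\ff$ is $\equiv0\pmod\lambda$. The same holds for forms with complex coefficients, with equalities in place of congruences.
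\end{thm}

There is no hypothesis on $p$. It may be small, ramify in $F$, or divide the level. By duality we get generators of the Hecke algebra.

\begin{coro}\label{hecke}
Let $k$ be a parallel weight $\ge2$. The $\Z[\chi]$-algebra $\TT$ generated by the Hecke operators $T(\gm)$ on $S_k(\gn,\chi)$ is spanned as a $\Z[\chi]$-module by those with $\Nm(\gm)\le X_0$.
\end{coro}

\begin{remark}
The Brauer--Siegel theorem gives $\rho_F^{-1}\ll_{n,\varepsilon}D^\varepsilon$. So the factor $\rho_F^{-1}$ can be dropped if one accepts an ineffective constant. The exponent $1$ of $W$ cannot be lowered, for any field and any level (see Appendix \ref{app}).
\end{remark}

\begin{remark}
Our constant is large, and for a given small field and level the bounds of \cite{BP} will be more useful in practice. If the field and the level are fixed and the weight is parallel, the bounds of \cite{Ta,BP} already have the right order of growth, without an $\varepsilon$.
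\end{remark}

The proof of Theorem \ref{main} runs as follows. Let $f$ be a component of $\ff$ with non-zero reduction. If many coefficients vanish, the region below the Newton polyhedra of $f$ modulo $\lambda$ at the cusps has large volume $\VV$. Each facet of these polyhedra defines a valuation on the field of modular functions modulo $\lambda$, whose residue field is the function field of a torus (Section \ref{s:cusps}). We form $n$ modular functions from $f(2z)$ and the translates $f(z+x)$, $x\in F$, and estimate the degree of the whole field over the subfield they generate. The dimension formula bounds it from above. The valuations bound it from below in terms of $\VV$, provided that the translates are in general position on the facets.

The difficulty is that a translation raises the level. General position is easy to arrange when the denominator of $x$ is a large power of $\VV$, but then the upper bound is useless. In Section \ref{s:torus} we show that denominators of size $\VV^\varepsilon$ already give a fixed proportion of the generic degree. The reason is that a torsion point of large order is a product of boundedly many of small order, and an exchange inequality for nef divisors lets us treat the factors one at a time. The two estimates are compared in Section \ref{s:proof}.

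\section{Computing valuations at the cusps}\label{s:cusps}

In this section we bound degrees in the field of modular functions modulo $\lambda$, and we attach valuations of this field to the facets of a Newton polyhedron.

\subsection{Setup}

We embed $F$ in $\R^n$, multiply vectors coordinatewise, and write $x\cdot y=\sum x_iy_i$ and $\Nm(x)=\prod x_i$. Let $\R^n_+$ be the open orthant and $U$ the group of squares of units. The residue field of $\lambda$ is denoted by $\FF$; it is algebraically closed. The reduction of the Fourier expansion of a $\lambda$-integral form $g$ is denoted by $\bar g$. With $\gc^*=(\gc\gd)^{-1}$, put
\[
\Gamma_0(\gc,\gn)=\left\{\smat abcd\in\SL_2(F)\;:\;a,d\in\Om,\ b\in\gc^*,\ c\in\gn\gc\gd\right\},
\]
and let $\Gamma_1(\gc,\gn)$ be the subgroup where $d\equiv1\pmod\gn$. The component $f_\gc$ is a form on $\Gamma_0(\gc,\gn)$ with a character that depends only on $d$ modulo $\gn$.

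\begin{defi}
Let $\ga$ and $\gN$ be coprime integral ideals. A matrix $\sigma=\smat abcd\in\SL_2(F)$ is \emph{adapted} to $(\ga,\gN)$ if
\[
a\in\ga,\quad b\in\ga^{-1}\gc^*,\quad c\in\gN\ga\gc\gd,\quad d\in\ga^{-1},
\]
and $a\equiv d\equiv1\pmod\gN$ at the primes dividing $\gN$.
\end{defi}

Adapted matrices exist by strong approximation, and any two differ by left multiplication by an element of $\Gamma_1(\gc,\gN)$. The cusp $\sigma\infty$ has the ideal class of $\ga$. If $g$ is a form on $\Gamma_1(\gc,\gN)$, the exponents of $g|\sigma$ lie in $\gc\ga^2$.

For the rest of the section we fix $\gc$ and write $f=f_\gc$. We also fix
\begin{itemize}
\item a rational prime $\nu\ge5$ which is prime to $pD$ and to $\gc$;
\item an integral ideal $\gN$ divisible by $2\nu\gn$;
\item a set $\mathcal A$ of integral ideals prime to $p\gN$ which represent the $h$ ideal classes, and for each $\ga\in\mathcal A$ a matrix $\sigma_\ga$ adapted to $(\ga,\gN)$.
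\end{itemize}

The expansions of $f$ at the cusps $\sigma_\ga\infty$ are given by components of $\ff$. Indeed, write $\gc\ga^2=\beta\gc'$, where $\gc'$ is one of our representatives and $\beta$ is totally positive. Adelically, $\sigma_\ga$ is an element of the level group times $\mathrm{diag}(\alpha,\alpha^{-1})=\alpha^{-1}\mathrm{diag}(\alpha^2,1)$, where the idele $\alpha$ generates $\ga$. Since the centre acts on $\ff$ through $\chi$, we get
\begin{equation}\label{eq:components}
(f|\sigma_\ga)(z)=(\text{root of unity})\cdot\beta^{k/2}f_{\gc'}(\beta z).
\end{equation}
The factor $\beta^{k/2}=\prod\beta_i^{k_i/2}$ is a unit at $\lambda$, because $\beta$ is prime to $p$.

\begin{lemma}\label{lem:translate}
Let $Q$ be a positive integer with $2Q^2\gn\mid\gN$, and let $x\in Q^{-1}\gc^*$. On $\Gamma_0(\gc,2Q^2\gn)\cap\Gamma_1(\gc,Q)$, the functions $f(z+x)$ and $f(2z)$ are forms of weight $k$ with the same character as $f$. Their transforms under $\sigma_\ga$ are $(f|\sigma_\ga)(z+x)$ and $(f|\sigma_\ga)(2z)$.
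\end{lemma}

\begin{proof}
The conjugates of $\gamma=\smat abcd$ by $\smat1x01$ and by $\smat2001$ are
\[
\begin{pmatrix}a+xc&b+x(d-a)-x^2c\\c&d-xc\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}a&2b\\c/2&d\end{pmatrix}.
\]
If $\gamma$ is in the stated group, both lie in $\Gamma_0(\gc,\gn)$ and have lower right entry $\equiv d\pmod\gn$. If $\gamma=\sigma_\ga$, both are adapted to $(\ga,\gn)$, so they act on $f$ as $\sigma_\ga$ does.
\end{proof}

\subsection{Properties of integral forms}

We need two known results. Both hold when $p$ ramifies in $F$, by the work of Deligne and Pappas \cite{DP}. The first is the $q$-expansion principle at the unramified cusps; see \cite[\S1.2 and \S1.7]{Ka}, and also \cite[\S5]{DR}. In it, $\gN$ need not be prime to $p$.

\begin{thm}\label{thm:qexp}
A form $g$ of any weight on $\Gamma_1(\gc,\gN)$ is $\lambda$-integral if and only if $g|\sigma_\ga$ is.
\end{thm}

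Dividing by a uniformizer, we see that $\bar g=0$ if and only if $\overline{g|\sigma_\ga}=0$. The second result describes the minimal compactification; see \cite{Ch}, \cite{Dim} and \cite[\S2]{Dia}. Let $U_\nu\subset U$ be the group of squares of units $\equiv1\pmod\nu$.

\begin{thm}\label{thm:minimal}
The minimal compactification of the Hilbert modular variety of $\Gamma_1(\gc,\nu)$ has a projective model over $\Z_{(p)}$, on which a power $\mathcal L$ of the Hodge bundle is invertible and ample. The cusps $\sigma_\ga\infty$ extend to disjoint sections. Along such a section, the $q$-expansion identifies the completion of each $\mathcal L^m$, $m\ge0$, with the $U_\nu$-invariant series over $\Z_{(p)}$ with exponents in $(\gc\ga^2)_+\cup\{0\}$.
\end{thm}

\begin{coro}\label{cor:prescribe}
For every $B>0$ there is a parallel weight $w$ with the following property. Given such a series $G_\ga$ for each $\ga\in\mathcal A$, there is a $\lambda$-integral form $g$ of weight $w$ on $\Gamma_1(\gc,\nu)$ such that $g|\sigma_\ga$ and $G_\ga$ agree in all terms with $\Nm(\xi)\le B$, for every $\ga$.
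\end{coro}

\begin{proof}
The function $\Nm^{1/n}$ is superadditive on $\R^n_+$, and it has a positive lower bound on $(\gc\ga^2)_+$. So the series without terms of norm $\le B$ form an ideal which contains a power of the ideal of the cusp. These ideals define a closed subscheme $Z$ supported on the cusps $\sigma_\ga\infty$. By Serre vanishing, every section of $\mathcal L^m$ on $Z$ extends to a global section when $m$ is large.
\end{proof}

\subsection{The field of modular functions modulo $\lambda$}

Let $\Gamma$ be a group with $\Gamma_1(\gc,\gN)\subset\Gamma\subset\Gamma_1(\gc,\nu)$. We denote by $E_\Gamma$ the field of quotients $\bar g/\bar g'$, where $g,g'$ are $\lambda$-integral forms on $\Gamma$ of the same weight and $\bar g'\ne0$. It contains $\FF$. Allowing $g$ and $g'$ a common character of finite order gives the same field, since both can be multiplied by a power of $g'$. By Theorem \ref{thm:qexp}, for each $\ga\in\mathcal A$ the rule
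\begin{equation}\label{eq:embedding}
\bar g/\bar g'\longmapsto\overline{g|\sigma_\ga}\,\big/\,\overline{g'|\sigma_\ga}
\end{equation}
is a well defined embedding of fields.

Write $\vol(\Gamma)$ for the covolume of $\Gamma$ with respect to $\prod dx_i\,dy_i/y_i^2$. Siegel's formula \cite[Ch.~IV]{vdG} gives
\begin{equation}\label{eq:siegel}
\vol(\Gamma_0(\gc,\Om))=2\pi^{-n}\zeta_F(2)D^{3/2}\asymp_n D^{3/2}.
\end{equation}
By Shimizu's formula \cite{Sz}, if $\Gamma$ is fixed and the $w_i$ are even and tend to infinity, then
\begin{equation}\label{eq:dim}
\dim M_w(\Gamma)\sim\dim S_w(\Gamma)\sim(4\pi)^{-n}\vol(\Gamma)\,w_1\cdots w_n.
\end{equation}

\begin{lemma}\label{lem:degree}
Let $a_1,b_1,\dots,a_n,b_n$ be $\lambda$-integral forms of weight $k$ on $\Gamma$, with a common character of finite order and with $\bar b_i\neq0$. If the functions $u_i=\bar a_i/\bar b_i$ are algebraically independent over $\FF$, then
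\[
[E_\Gamma:\FF(u_1,\dots,u_n)]\le(n/4\pi)^n\vol(\Gamma)\,k_1\cdots k_n.
\]
\end{lemma}

\begin{proof}
Take $t$ elements of $E_\Gamma$ which are linearly independent over $\FF(u_1,\dots,u_n)$. Write them as $\bar g_j/\bar g_0$, where $g_0,\dots,g_t$ have the same even weight $l$. Let $m$ be even and divisible by the order of the character. The forms
\[
g_j\prod_{i=1}^na_i^{m_i}b_i^{m-m_i},\qquad1\le j\le t,\quad0\le m_i\le m,
\]
lie in $M_{l+nmk}(\Gamma)$, and their reductions are linearly independent over $\FF$. Hence they are linearly independent over $\overline\Q$, and so over $\CC$. Thus $t(m+1)^n\le\dim M_{l+nmk}(\Gamma)$. Now let $m\to\infty$ and use \eqref{eq:dim}.
\end{proof}

\subsection{Newton polyhedra}

Let $\Lambda$ be a fractional ideal. Let $G$ be a non-zero series over $\FF$ whose set of exponents $A$ is contained in $\Lambda_+$ and is stable under $U$. For $y\in\R^n_+$ put
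\[
\mu(y)=\min_{\xi\in A}\xi\cdot y,\qquad A_y=\{\xi\in A\;:\;\xi\cdot y=\mu(y)\}.
\]

\begin{defi}
A \emph{facet} of $G$ is a vector $y\in\R^n_+$ such that $\mu(y)=1$ and $A_y$ spans $\R^n$.
\end{defi}

Let $y$ be a facet. The map $\xi\mapsto\xi\cdot y$ sends $\Lambda$ onto $e_y^{-1}\Z$ for a positive integer $e_y$. Its kernel $\Lambda_y$ is a direct summand of rank $n-1$, and we let $T_y=\Spec\FF[\Lambda_y]$ be the corresponding torus. Let $\Delta_y$ be the convex hull of the finite set $A_y$, and let $V_y$ be $(n-1)!$ times its volume relative to $\Lambda_y$. This is a positive integer. As $\Lambda$ has covolume $\Nm(\Lambda)\sqrt D$, the pyramid with apex $0$ and base $\Delta_y$ has Euclidean volume
\begin{equation}\label{eq:pyramid}
e_yV_y\Nm(\Lambda)\sqrt D/n!.
\end{equation}
We put $\VV(G)=\sum e_yV_y$, where $y$ runs over the facets modulo $U$. This number does not change if $\Lambda$ and $A$ are multiplied by the same totally positive element of $F$.

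\begin{lemma}\label{lem:volume}
There are finitely many facets modulo $U$. If $\Nm(\xi)\ge X\Nm(\Lambda)$ for all $\xi\in A$, then $\VV(G)\ge n!\,\rho_FX/h$.
\end{lemma}

\begin{proof}
The function $\mu$ is positive, homogeneous and $U$-invariant, and locally it is the minimum of finitely many linear forms. So the facets form a closed discrete subset of $\{\mu=1\}$. By Dirichlet's unit theorem, $\{\mu=1\}$ is compact modulo $U$. This proves the first claim, and it also shows that $\mu/\Nm^{1/n}$ is bounded.

Let $x\in\R^n_+$. On the convex set $K=\{\mu\ge1\}$ the norm has a positive lower bound, so the sets $\{y\in K:x\cdot y\le t\}$ are compact. Therefore $x\cdot y$ attains its minimum on $K$ at an extreme point $y$, and $\mu(y)=1$. Near this point, $K$ is defined by the inequalities $\xi\cdot y'\ge1$ with $\xi\in A_y$. Hence $y$ is a facet, and by Farkas' lemma $x$ lies in the cone spanned by $A_y$.

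Since $\Nm^{1/n}$ is concave, all points of $\Delta_y$ have norm at least $X\Nm(\Lambda)$. It follows that the pyramids cover the region $\{x\in\R^n_+:\Nm(x)\le X\Nm(\Lambda)\}$. The quotient of this region by $U$ has volume $2^{n-1}RX\Nm(\Lambda)$, and comparison with \eqref{eq:pyramid} gives the second claim.
\end{proof}

\subsection{The valuation of a facet}

Assume now that $\ff$ is $\lambda$-integral, that all its constant terms $a(\gc',0)$ vanish modulo $\lambda$, and that $\bar f\ne0$. By Theorem \ref{thm:qexp} and \eqref{eq:components}, the previous subsection applies to each of the series
\[
\bar f_\ga:=\overline{f|\sigma_\ga},\qquad\text{with }\Lambda=\gc\ga^2.
\]
Let $\Phi$ be the finite set of pairs $(\ga,y)$, where $\ga\in\mathcal A$ and $y$ runs over representatives modulo $U$ of the facets of $\bar f_\ga$.

Let $(\ga,y)\in\Phi$. For a non-zero series $G=\sum c_\xi q^\xi$ over $\FF$ with exponents in $\Lambda_+\cup\{0\}$, put
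\[
v_{\ga,y}(G)=e_y\min\{\xi\cdot y\;:\;c_\xi\ne0\}\in\Z,
\]
and let $\ini(G)\in\FF[\Lambda]$ be the sum of the terms where the minimum is attained. The map $\ini$ is multiplicative. Through \eqref{eq:embedding} we obtain a valuation $v_{\ga,y}$ on $E_\Gamma$, and $\ini$ identifies its residue field with a subfield of $\FF(T_y)$.

\begin{lemma}\label{lem:valuation}
On $E_\Gamma$, the valuation $v_{\ga,y}$ has value group $\Z$ and residue field $\FF(T_y)$. Distinct elements of $\Phi$ give inequivalent valuations.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the open cone of all $x\in\R^n_+$ with $n\max_ix_iy_i<(n+1)\min_ix_iy_i$. If $1\ne u\in U$, then $\Tr(u)$ is an integer greater than $n$. So for $x\in\mathcal C$,
\begin{equation}\label{eq:cone}
(ux)\cdot y\ge(n+1)\min_ix_iy_i>x\cdot y.
\end{equation}
Let $\xi\in\Lambda\cap\mathcal C$, and apply Corollary \ref{cor:prescribe} twice, with $B$ large in terms of $\xi$ and $\Phi$. For the first form we prescribe $\sum_{u\in U_\nu}q^{u\xi}$ at $\ga$ and $1$ at the other elements of $\mathcal A$. For the second we prescribe $1$ everywhere. Let $\varphi_\xi\in E_\Gamma$ be the quotient of their reductions. An exponent $\eta$ of norm greater than $B$ satisfies $\eta\cdot y'>n(B\Nm(y'))^{1/n}$, so the terms we have not prescribed do not affect any valuation in $\Phi$.

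By \eqref{eq:cone}, the initial form of $\varphi_\xi$ at $(\ga,y)$ is $q^\xi$. The set $\Lambda\cap\mathcal C$ generates the group $\Lambda$, so every monomial in $\FF[\Lambda]$ is the initial form of an element of $E_\Gamma$. This proves the first assertion.

Suppose that $v_{\ga',y'}$ is equivalent, and hence equal, to $v_{\ga,y}$. If $\ga'\ne\ga$, then $v_{\ga',y'}(\varphi_\xi)=0<v_{\ga,y}(\varphi_\xi)$. So $\ga'=\ga$, and
\[
e_y\,\xi\cdot y=e_{y'}\min_{u\in U_\nu}\xi\cdot(uy')\qquad\text{for all }\xi\in\Lambda\cap\mathcal C.
\]
Only finitely many $u$ realize these minima, because $\mathcal C$ is relatively compact in $\R^n_+$ modulo scaling. As $\Lambda\cap\mathcal C$ is not contained in finitely many hyperplanes, $e_yy=e_{y'}uy'$ for some $u$. Applying $\mu$ gives $e_y=e_{y'}$. Hence $y=uy'$, and the two pairs coincide.
\end{proof}

\section{Translating a Laurent polynomial by torsion points}\label{s:torus}

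This section is independent of modular forms. By Kouchnirenko's theorem \cite{Ko}, a generic system of $r$ Laurent polynomials in $r$ variables with Newton polytope $\Delta$ has $r!\vol(\Delta)$ solutions. Our goal is to recover a fixed proportion of this number from the translates of one arbitrary polynomial by torsion points of small order. The induction we use is in the spirit of the zero estimates on group varieties of Masser and W\"ustholz \cite{MW}.

\subsection{Setup}

Let $T$ be a torus of dimension $r\ge1$ over an algebraically closed field $\FF$. Let $P$ be a Laurent polynomial on $T$ whose Newton polytope $\Delta$ has dimension $r$, and put $V=r!\vol(\Delta)$. For $\alpha\in T(\FF)$ write $P_\alpha(t)=P(\alpha t)$.

Let $\ell_1,\dots,\ell_s$ be pairwise coprime positive integers, invertible in $\FF$, such that
\begin{equation}\label{eq:ell}
\ell_1\cdots\ell_s>V^2.
\end{equation}
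Let $S=T[\ell_1]\cup\dots\cup T[\ell_s]$, and let $S^m$ be the set of products of $m$ elements of $S$. The set $S$ contains $1$ and is closed under inversion, and $S^s$ is the group $\mathcal G=T[\ell_1\cdots\ell_s]$.

\begin{prop}\label{prop:torus}
There are $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r\in S^{r+1}$ such that the functions $u_i=P_{\alpha_i}/P_{\beta_i}$ are algebraically independent and
\[
[\FF(T):\FF(u_1,\dots,u_r)]\ge c(r,s)\,V.
\]
Here $c(r,s)>0$ is an explicit constant which depends only on $r$ and $s$.
\end{prop}

We express the degree as an intersection number. Let $Y_\Delta$ be the projective toric variety of $\Delta$. It carries an ample, globally generated divisor class $H$ with $H^r=V$, and each $P_\alpha$ is a section of $H$. By a \emph{ratio} we mean one of the finitely many functions $P_\alpha/P_\beta$ with $\alpha,\beta\in\mathcal G$. Let $Y\to Y_\Delta$ be the normalization of the closure of the joint graph of all ratios. The group $\mathcal G$ permutes the ratios, so it acts on $Y$. It preserves the pull-back of $H$, which we again call $H$.

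Each ratio $u$ is a morphism $Y\to\PP^1$. Let $L_u$ be the class of its divisor of poles. Then $L_u$ is globally generated and $H-L_u$ is effective. For $0\le i\le r$ and a tuple $\mathbf u=(u_1,\dots,u_i)$ of ratios, put
\[
\delta(\mathbf u)=\frac1V\,L_{u_1}\cdots L_{u_i}\cdot H^{r-i}.
\]
All these classes are nef, so $0\le\delta(\mathbf u)\le1$. Moreover $\delta(\zeta^*\mathbf u)=\delta(\mathbf u)$ for $\zeta\in\mathcal G$. The divisor of poles of a product is at most the sum of those of its factors. Hence, if $i<r$ and $w$, $w'$, $ww'$ are ratios,
\begin{equation}\label{eq:triangle}
\delta(\mathbf u,ww')\le\delta(\mathbf u,w)+\delta(\mathbf u,w').
\end{equation}

Proposition \ref{prop:torus} will follow from two lemmas. The first says that $\mathcal G$ is large enough to contain a generic translation.

\begin{lemma}\label{lem:generic}
For every tuple $\mathbf u$ of $i<r$ ratios there is $\eta\in\mathcal G$ with $\delta(\mathbf u,P_\eta/P)=\delta(\mathbf u)$.
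\end{lemma}

The second is a quantitative form of the exchange property for algebraic independence.

\begin{lemma}\label{lem:exchange}
Let $\mathbf a$ be a tuple of $i<r$ ratios, and $\mathbf b=(b_0,\dots,b_i)$ a tuple of $i+1$ ratios. Then
\[
\delta(\mathbf a)\,\delta(\mathbf b)\le\kappa\max_j\delta(\mathbf a,b_j),\qquad\text{where }\kappa=r^{r+1}.
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:generic}}

By intersecting general members of base point free linear systems, we represent $L_{u_1}\cdots L_{u_i}\cdot H^{r-i-1}$ by an effective $1$-cycle $Z$ which has no component in the divisor of the section $P$. We have $Z\cdot H=\delta(\mathbf u)V\le V$. So $P$ vanishes at $t\le V$ points $x_1,\dots,x_t$ of the support of $Z$.

It is enough to find $\eta\in\mathcal G$ such that the section $P_\eta$ vanishes at none of these points. For then $P_\eta$ and $P$ have no common zero on $Z$, so that $Z\cdot L_{P_\eta/P}=Z\cdot H$. We may assume $t\ge1$.

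The monomials at the vertices of $\Delta$ occur in $P$ and have no common zero on $Y$. After trivializing $H$ at $x_j$, the function $\eta\mapsto P_\eta(x_j)$ is therefore a non-zero Laurent polynomial with exponents in $\Delta$. The product $\Pi$ of these $t$ polynomials is non-zero and has exponents in $t\Delta$.

A segment in $\Delta$ with rational direction has lattice length at most $V$. Indeed, let $d$ be its lattice length and $\Delta'$ the projection of $\Delta$ along it. Then $\vol(\Delta)\ge d\vol(\Delta')/r$ by convexity, and $(r-1)!\vol(\Delta')\ge1$ because $\Delta'$ is a lattice polytope of dimension $r-1$.

So segments in $t\Delta$ have lattice length at most $V^2$. By \eqref{eq:ell}, distinct exponents of $\Pi$ are incongruent modulo $\ell_1\cdots\ell_s$, and they restrict to distinct characters of $\mathcal G$. By the linear independence of characters, $\Pi$ does not vanish identically on $\mathcal G$. \qed

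\subsection{Proof of Lemma \ref{lem:exchange}}

This is an instance of the reverse Khovanskii--Teissier inequality (cf.~\cite{LX}, \cite{JL}). The case we need follows from Siu's criterion \cite[Theorem 2.2.15]{La}, whose proof is valid in every characteristic. The criterion says that if $B$ and $H$ are nef classes on an irreducible projective variety of dimension $d$, and $B^d>0$, then $tB-H$ is big for every rational $t>d\,(B^{d-1}\cdot H)/B^d$.

We may assume $\delta(\mathbf b)>0$. By Bertini's irreducibility theorem, there is an irreducible subvariety $Z\subset Y$ of dimension $i+1$ whose class is a positive multiple of $H^{r-i-1}$. We compute intersection numbers on $Z$, scaled so that $H^{i+1}=1$. Put
\[
A=L_{a_1}\cdots L_{a_i},\qquad B=L_{b_0}+\dots+L_{b_i}.
\]
Then $B^{i+1}\ge\delta(\mathbf b)>0$. A big class has non-negative intersection with $A$, so Siu's criterion gives
\[
(A\cdot H)\,B^{i+1}\le(i+1)\,(B^i\cdot H)\,(A\cdot B).
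\]
Here $A\cdot H=\delta(\mathbf a)$, $B^i\cdot H\le(i+1)^i$ and $A\cdot B\le(i+1)\max_j\delta(\mathbf a,b_j)$. As $(i+1)^{i+2}\le\kappa$, the lemma follows. \qed

\subsection{Proof of Proposition \ref{prop:torus}}

For $m\ge0$ consider the set of ratios
\[
\mathcal R_m=\{P_{\eta\zeta}/P_\eta\;:\;\eta\in S^m,\ \zeta\in S\}.
\]
These sets increase with $m$, and $\mathcal R_{m+1}=\bigcup_{\zeta\in S}\zeta^*\mathcal R_m$. Define
\[
c_0=1,\qquad c_{i+1}=\frac{c_i^{\,s}}{s\,\kappa^{s-1}}.
\]
We show by induction on $i\le r$ that there is a tuple $\mathbf u$ of $i$ elements of $\mathcal R_i$ with $\delta(\mathbf u)\ge c_i$. For $i=0$ we take the empty tuple. Suppose that $\mathbf u$ has been found for some $i<r$, and put
\[
\theta_m=\max\{\delta(\mathbf u,w)\;:\;w\in\mathcal R_{i+m}\}\qquad(m\ge1).
\]
The sequence $\theta_m$ is non-decreasing, and we have to prove that $\theta_1\ge c_{i+1}$.

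We first bound $\theta_s$ from below. Take $\eta$ as in Lemma \ref{lem:generic}, write $\eta=\zeta_1\cdots\zeta_s$ with $\zeta_j\in S$, and put $\eta_j=\zeta_1\cdots\zeta_j$. Then $P_\eta/P$ is the telescoping product of the $s$ ratios $P_{\eta_j}/P_{\eta_{j-1}}\in\mathcal R_{s-1}$. By \eqref{eq:triangle},
\begin{equation}\label{eq:far}
c_i\le\delta(\mathbf u,P_\eta/P)\le s\,\theta_s.
\end{equation}

Next we compare consecutive terms. Let $m\ge2$ and $w\in\mathcal R_{i+m}$. Write $w=\zeta^*w'$ with $\zeta\in S$ and $w'\in\mathcal R_{i+m-1}$. We apply Lemma \ref{lem:exchange} to $\mathbf a=\zeta^*\mathbf u$ and $\mathbf b=(\mathbf u,w)$. By translation invariance,
\begin{align*}
\delta(\mathbf a)&=\delta(\mathbf u)\ge c_i,\\
\delta(\mathbf a,u_j)&=\delta(\mathbf u,(\zeta^{-1})^*u_j)\le\theta_1\le\theta_{m-1},\\
\delta(\mathbf a,w)&=\delta(\mathbf u,w')\le\theta_{m-1}.
\end{align*}
So $c_i\,\delta(\mathbf u,w)\le\kappa\,\theta_{m-1}$, and therefore $\theta_m\le(\kappa/c_i)\,\theta_{m-1}$. Together with \eqref{eq:far}, this gives $c_i\le s(\kappa/c_i)^{s-1}\theta_1$. That is, $\theta_1\ge c_{i+1}$, and the induction is complete.

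For $i=r$ we obtain $u_1,\dots,u_r\in\mathcal R_r$ with $L_{u_1}\cdots L_{u_r}\ge c_rV>0$. Thus the morphism $(u_1,\dots,u_r):Y\to(\PP^1)^r$ is dominant, and this intersection number is its degree. The proposition holds with $c(r,s)=c_r$. \qed

\section{Proof of the Main Theorem}\label{s:proof}

The link between the two previous sections is the fundamental inequality of valuation theory \cite[Ch.~VI, \S8.3]{Bo}. Let $E/K$ be a finite field extension, not necessarily separable. If $v_1,\dots,v_t$ are inequivalent valuations of $E$ above the same valuation of $K$, with ramification indices $e_j$ and residue degrees $d_j$, then
\begin{equation}\label{eq:fundamental}
\sum_je_jd_j\le[E:K].
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $\ff$ be $\lambda$-integral, with non-zero reduction and with all constant terms $\equiv0\pmod\lambda$. Let $X$ be the least value of $\Nm(\xi)/\Nm(\gc)$ among the coefficients $a(\gc,\xi)\not\equiv0\pmod\lambda$. We have to show that $\rho_FX\ll_{n,\varepsilon}W^{1+\varepsilon}$.

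Let $\nu$ be the least prime $\ge5$ which does not divide $pD$. Then $\nu\ll_\varepsilon D^\varepsilon$, uniformly in $p$. A change of representatives prime to $p$ does not alter $X$, so we may assume that they are also prime to $\nu$. Choose $\gc$ such that $f=f_\gc$ has non-zero reduction. In the notation of Section \ref{s:cusps}, put
\[
\VV=\sum_{\ga\in\mathcal A}\VV(\bar f_\ga)=\sum_{(\ga,y)\in\Phi}e_yV_y.
\]
By \eqref{eq:components}, this positive integer does not depend on the choice of $\gN$, $\mathcal A$ and the $\sigma_\ga$. By \eqref{eq:components} and Lemma \ref{lem:volume},
\begin{equation}\label{eq:lower}
\VV\ge n!\,\rho_FX.
\end{equation}

We now make these choices. Let $s$ be a large integer, to be fixed in terms of $n$ and $\varepsilon$. For $1\le j\le s$, take the $j$-th prime different from $p$, and let $\ell_j$ be its least power exceeding $\VV^{2/s}$. With $\ell=\max\ell_j$ we have
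\begin{equation}\label{eq:size}
\ell_1\cdots\ell_s>\VV^2,\qquad\ell\ll_s\VV^{2/s}.
\end{equation}
Put $\gN=2\nu(\ell_1\cdots\ell_s)^2\gn$, and choose $\mathcal A$ and the $\sigma_\ga$ accordingly. Let
\[
\Sigma=\bigcup_{j=1}^s\ell_j^{-1}\gc^*/\gc^*\subset F/\gc^*,\qquad\text{so that }\#\Sigma\le s\ell^n.
\]

Consider a pair $(\ga,y)\in\Phi$. Choose $\xi_0\in A_y$ and write $\ini(\bar f_\ga)=q^{\xi_0}P$. Then $P$ is a Laurent polynomial on $T_y$ with Newton polytope $\Delta_y-\xi_0$. For $x$ in the group generated by $\Sigma$, the reduction of the character $\xi\mapsto e^{2\pi i\Tr(x\xi)}$ of $\Lambda_y$ is a point $\zeta_x\in T_y(\FF)$. The homomorphism $x\mapsto\zeta_x$ maps $\ell_j^{-1}\gc^*/\gc^*$ onto $T_y[\ell_j]$, because $\ell_j$ is prime to $p\ga$ and $\Lambda_y$ is a direct summand of $\gc\ga^2$. By Lemma \ref{lem:translate}, the initial form of $\overline{f(z+x)}$ at $(\ga,y)$ is a non-zero constant times $q^{\xi_0}P_{\zeta_x}$.

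Since $V_y\le\VV$, we can apply Proposition \ref{prop:torus} to $P$, with $r=n-1$. It gives a tuple $(x_1,x_1',\dots,x_{n-1},x_{n-1}')$, each entry of which is a sum of $n$ elements of $\Sigma$, with the following property:
\begin{itemize}
\item[$(*)$] The functions $u_i=\overline{f(z+x_i)}\big/\overline{f(z+x_i')}$, $1\le i\le n-1$, are units for $v_{\ga,y}$. Their residues are algebraically independent, and $\FF(T_y)$ has degree at least $c(n-1,s)V_y$ over the field they generate.
\end{itemize}

The tuple depends on $(\ga,y)$, but there are at most $(s\ell^n)^{2n^2}$ possibilities for it. So one tuple satisfies $(*)$ for all pairs in a non-empty subset $\Phi'\subset\Phi$ with
\begin{equation}\label{eq:pigeon}
\sum_{(\ga,y)\in\Phi'}e_yV_y\ge(s\ell^n)^{-2n^2}\,\VV.
\end{equation}
Fix this tuple. Let $Q$ be the product of the distinct $\ell_j$ used in writing its entries, so that $Q\le\ell^{2n^2}$. Put
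\[
Q_1=2\nu Q^2,\qquad\Gamma=\Gamma_0(\gc,Q_1\gn)\cap\Gamma_1(\gc,Q_1).
\]
This group lies between $\Gamma_1(\gc,\gN)$ and $\Gamma_1(\gc,\nu)$. By Lemma \ref{lem:translate}, the field $E_\Gamma$ contains $u_1,\dots,u_{n-1}$, as well as
\[
u_n=\overline{f(2z)}\big/\overline{f(z)}.
\]

Let $(\ga,y)\in\Phi'$. We have $v_{\ga,y}(u_n)=2e_y-e_y=e_y$. By $(*)$, every non-zero polynomial in $u_1,\dots,u_{n-1}$ has valuation $0$. Hence a non-zero polynomial in $u_1,\dots,u_n$ has valuation equal to $e_y$ times its order in $u_n$. In particular $u_1,\dots,u_n$ are algebraically independent, and $v_{\ga,y}$ lies above the $u_n$-adic valuation of $\FF(u_1,\dots,u_n)$.

By Lemma \ref{lem:valuation} and $(*)$, the ramification index of $v_{\ga,y}$ is $e_y$ and its residue degree is at least $c(n-1,s)V_y$. By the same lemma these valuations are pairwise inequivalent. So \eqref{eq:fundamental} and Lemma \ref{lem:degree} give
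\begin{equation}\label{eq:compare}
c(n-1,s)\sum_{(\ga,y)\in\Phi'}e_yV_y\le[E_\Gamma:\FF(u_1,\dots,u_n)]\le(n/4\pi)^n\vol(\Gamma)\,k_1\cdots k_n.
\end{equation}

It remains to bound the volume. The index of $\Gamma$ in $\Gamma_0(\gc,\gn)$ is at most $Q_1^{3n}\le(2\nu)^{3n}\ell^{12n^3}$. The index of $\Gamma_0(\gc,\gn)$ in $\Gamma_0(\gc,\Om)$ is
\[
\Nm(\gn)\prod_{\mathfrak p\mid\gn}\bigl(1+\Nm(\mathfrak p)^{-1}\bigr)\ll_{n,\varepsilon}\Nm(\gn)^{1+\varepsilon/2},
\]
and $\nu^{3n}\ll_{n,\varepsilon}D^{\varepsilon/2}$. Combining \eqref{eq:siegel}, \eqref{eq:size}, \eqref{eq:pigeon} and \eqref{eq:compare}, we find
\[
\VV\ll_{n,s,\varepsilon}\ell^{14n^3}\,W^{1+\varepsilon/2}\ll_{n,s,\varepsilon}\VV^{28n^3/s}\,W^{1+\varepsilon/2}.
\]
Choose $s$ so large that $(1-28n^3/s)(1+\varepsilon)\ge1+\varepsilon/2$. Then $\VV\ll_{n,\varepsilon}W^{1+\varepsilon}$, and \eqref{eq:lower} gives the required bound for $X$. All the implied constants are effective.

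For complex coefficients the proof is the same, with $\FF=\CC$ and without reductions or conditions at $p$. In that case Theorem \ref{thm:qexp} is not needed, and Corollary \ref{cor:prescribe} is applied with any place $\lambda$ prime to $\nu$, $\gc$ and the ideals in $\mathcal A$. \qed

\subsection{Proof of Corollary \ref{hecke}}

We recall the duality between Hecke algebras and cusp forms (\cite[\S2]{Sh}, \cite[\S5]{Hi}). The algebra $\TT$ is a finitely generated torsion-free $\Z[\chi]$-module, spanned by the $T(\gm)$. Every $\Z[\chi]$-linear map $\TT\to\Q(\chi)$ has the form $T(\gm)\mapsto C(\gm,\ff)$ for some $\ff\in S_k(\gn,\chi)$. Here $C(\xi\gc^{-1},\ff)$ is the product of $a(\gc,\xi)$ and a power of $\Nm(\gc)^{1/2}$.

Let $\TT_0$ be the span of the $T(\gm)$ with $\Nm(\gm)\le X_0$, and suppose that $\TT_0\ne\TT$. Then for some prime $\mathfrak l$ of $\Z[\chi]$ there is a non-zero linear form on $\TT/\mathfrak l\TT$ which kills $\TT_0$. The localization of $\TT$ at $\mathfrak l$ is free, so this form lifts to a linear map $\TT\to\Z[\chi]_{(\mathfrak l)}$. Take $\lambda$ above $\mathfrak l$. The corresponding cusp form is $\lambda$-integral and has non-zero reduction, but its coefficients of norm at most $X_0$ vanish modulo $\lambda$. This contradicts Theorem \ref{main}. \qed

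\appendix

\section{Appendix: Counting coefficients}\label{app}

We check here that the exponent in Theorem \ref{main} is best possible. Fix $F$ and $\gn$, and let $k_1,\dots,k_n$ be even and tend to infinity. Let $h^+$ be the narrow class number. Define $\Gamma^+(\gc,\gn)$ in the same way as $\Gamma_0(\gc,\gn)$, but allow any totally positive unit as determinant. Modulo scalars, it contains $\Gamma_0(\gc,\gn)$ with index $h^+/h$.

The sum of the spaces $S_k(\gn,\chi)$ over the $h$ characters of the class group equals the sum of the $h^+$ spaces $S_k(\Gamma^+(\gc,\gn))$. By \eqref{eq:siegel} and \eqref{eq:dim}, its dimension is $\gg_nhW$ once the weights are large. Hence $\dim S_k(\gn,\chi)\gg_nW$ for some $\chi$.

The vanishing of $a(\gc,\xi)$ depends only on the integral ideal $\xi\gc^{-1}$, and there are at most $X(1+\log X)^{n-1}$ integral ideals of norm at most $X$. So for some $X\gg_nW/(\log W)^{n-1}$ there is a non-zero form in $S_k(\gn,\chi)$ whose coefficients of norm at most $X$ are all zero. The space has a basis with algebraic coefficients of bounded denominators \cite{Sh}, so this form can be taken $\lambda$-integral with non-zero reduction. Thus Theorem \ref{main} fails with $W^{1-\varepsilon}$ in place of $W^{1+\varepsilon}$, both over $\CC$ and modulo every prime.

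\end{document}
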